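# Critical Multitype Branching Systems with Long-Living Particles: Extinction Rates and Conditional Limit Laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a critical branching particle system in $\mathbb R^d$ with finitely many types and symmetric stable motions. The lifetimes have power tails, and at least one of them has infinite mean. Any number of types may be long-living, with unrelated tail and mobility indices. We determine how fast the system dies out locally, and what a bounded set $B$ contains on the rare event that it is still occupied. For all parameters below an explicit dimension, this event has probability $t^{-\theta+o(1)}$, with an explicit $\theta$. For pure power laws, and outside finitely many hypersurfaces of the parameter space, the probability is asymptotic to $C|B|^{\varrho}t^{-\theta}$. The conditioned population then converges to a Sibuya($\varrho$) number of independent uniform points. There are four regimes, three of which have no monotype counterpart. The proofs combine a slicing of the family tree by generations with local estimates for a Markov renewal process.

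*Keywords:* Critical branching particle system; Local extinction; Yaglom limit; Markov renewal process.

*AMS Subject Classification:* 60J80, 60K15.

## 1. Introduction

A spatially homogeneous critical branching population keeps its mean density for ever. In low dimensions it nevertheless disappears from every bounded set, because its mass gathers in increasingly rare families. Criteria for this local extinction are known for branching random walks [Ka] and for Markov branching systems with one or several types [GW, FV].

Long lifetimes change the picture. Vatutin and Wakolbinger [VW] treated one type, with $\alpha$-stable motion, $(1+\beta)$-branching and lifetime tail $t^{-\gamma}$, $\gamma\le1$. They showed that the critical dimension is $\alpha\gamma/\beta$; see [FVW] for the critical case and [KLR2] for other motions. Kevei and López Mimbela [KL] took up the multitype system and gave sufficient conditions for extinction when exactly one type is long-living. They pointed out that their method does not reach several such types. Sufficient conditions for persistence were found later in [KLR1, RP].

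These results concern whether the probability of finding a particle in a bounded set tends to zero. They give neither its order nor the law of what is found. Such Kolmogorov and Yaglom type questions have been studied for exponential or constant lifetimes and motions of finite variance [BCG, Kl, HRS, BCL]. They have also been studied for long-living particles without motion [V2, VT]. For spatial systems with an infinite mean lifetime we know of no answer, even with one type. The aim of this paper is to answer them for any number of long-living types.

The model is that of [KL]. A particle of type $i\in\{1,\dots,K\}$ follows the isotropic $\alpha_i$-stable motion, $0<\alpha_i\le2$. This motion has semigroup $P_t^i$ and density $p_t^i$, with Fourier transform $e^{-t|\xi|^{\alpha_i}}$. The lifetime has distribution function $\Gamma_i=1-\bar\Gamma_i$, with $\Gamma_i(0)=0$. The offspring are born where the particle dies, and have generating function $f_i$. All these ingredients are independent. At time 0 the particles have age 0 and form Poisson fields of constant intensities $\lambda_i$, with $\sum_i\lambda_i>0$. We write $N_t(B)$ for the number of particles in $B$ at time $t$.

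The mean matrix $M=(m_{ij})$ is stochastic, irreducible and aperiodic, with stationary distribution $v$. We assume
$$\psi(x):=\sum_i v_i\big[f_i((1-x)\mathbf 1)-1+x\big]=x^{1+\beta}L(x),\qquad 0<\beta\le1, \tag{1.1}$$
with $L$ slowly varying at 0, and
$$\bar\Gamma_i(t)\sim A_it^{-\gamma_i},\qquad A_i,\gamma_i>0,\qquad \gamma:=\min_i\gamma_i\le1. \tag{1.2}$$
For a type with $\gamma_i>\max\{1,\gamma+\beta d/\alpha_i\}$ we only require $\bar\Gamma_i(t)=O(t^{-\gamma_i})$. This covers light tails, and also the short-lived types in Theorems 2–4 of [KL]. We speak of the *pure case* if $L(x)\to c_0\in(0,\infty)$ and no $\gamma_i$ equals 1.

Put
$$a=\min_i\alpha_i(\gamma_i\wedge1),\qquad \sigma=\frac1\beta-\frac da .$$
We assume throughout that $d<a/\beta$, that is, $\sigma>0$. For each type define
$$e_i=\gamma_i-\gamma,\qquad e_i'=\frac\gamma\beta-\frac d{\alpha_i},\qquad
\varrho_i=\begin{cases}\dfrac1{1+\beta},&e_i\le e_i',\\[2mm] \dfrac d{d+\alpha_i(\gamma_i-1)^+},&e_i>e_i'.\end{cases}$$
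Here $t^{-e_i}$ is the order of the mean number of type-$i$ descendants of one ancestor whose age is comparable to $t$. The quantity $t^{-e_i'}$ is the probability of reaching generation $t^\gamma$, times the volume over which these particles scatter. Finally let
$$\theta_i=\varrho_ie_i+(1-\varrho_i)e_i',\qquad \varrho_0=\frac{\sigma}{1+\sigma},\qquad\theta_0=\varrho_0\gamma,\qquad \theta=\min_{0\le i\le K}\theta_i>0. \tag{1.3}$$

Theorem 1 states that $\mathbf P\{N_t(B)>0\}=t^{-\theta+o(1)}$, and that the order is exactly $t^{-\theta}$ in the pure case. Theorem 2 concerns the pure case, when one mechanism alone attains the minimum in (1.3). It states that
$$\mathbf P\{N_t(B)>0\}\sim C|B|^{\varrho}\,t^{-\theta},\qquad \mathbf E\big[z^{N_t(B)}\mid N_t(B)>0\big]\to1-(1-z)^{\varrho},$$
and it identifies the positions and types of the particles. The four regimes are as follows.

| Case | Minimum attained by | $\varrho$ | $\theta$ |
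|---|---|---|---|
| A | type $i$, $e_i<e_i'$ | $1/(1+\beta)$ | $(\gamma_i-\beta d/\alpha_i)/(1+\beta)$ |
| B | type $i$, $e_i>e_i'$, $\gamma_i<1$ | $1$ | $\gamma_i-\gamma$ |
| C | type $i$, $e_i>e_i'$, $\gamma_i>1$ | $d/(d+\alpha_i(\gamma_i-1))$ | $\varrho(1-\gamma)+(1-\varrho)\gamma/\beta$ |
| D | $\theta_0$ | $\sigma/(1+\sigma)$ | $\gamma\sigma/(1+\sigma)$ |

In Case A the old particles of one type fill the region over which they scatter. In Case B they are too few for this, and $B$ holds a single particle. In Case C the particles found have finite mean lifetime, and their ages are an intermediate power of $t$. In Case D a mobile type spreads the family at an early stage, and the longest-living particles then keep it alive.

In Cases B and C the types found in $B$ thus form a vanishing fraction of the mean population. A monotype system is always in Case A. All four cases occur for $K=2$, $d=\beta=1$, $\alpha_1=2$: take $(\gamma_1,\alpha_2,\gamma_2)$ equal to $(0.8,\,2,\,2)$, $(0.8,\,4/3,\,0.86)$, $(0.95,\,8/7,\,1.05)$ and $(0.9,\,1.1,\,2)$, respectively.

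Our starting point is the idea, used in [VW, KL] through Goldstein's comparison lemma [G], of bounding late generations by a survival probability and early ones by a first moment. The pointwise estimate in the proof of Theorem 4 of [KL] already contains the exponent behind Case A. There, however, distant ancestors are removed by a first moment bound, which gives no sharp rate.

In Section 2 we instead cut the family tree into slices of generations, give each slice its own radius, and bound the contribution from outside by the unknown function itself. Section 3 contains the required estimates for the Markov renewal process along a line of descent. The theorems are stated and proved in Section 4.

We write $X\lesssim Y$ for $X\le CY$ in the pure case, and for $X\le t^{o(1)}Y$ otherwise. These bounds are uniform in the auxiliary variables, which never exceed a fixed power of $t$. The constants $C,c>0$ may change from line to line.

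## 2. Family tree analysis

Let $(J_k)$ be the Markov chain with transition matrix $M$. Given this chain, let the $\tau_k$ be independent with laws $\Gamma_{J_k}$. Let $Y_{k+1}-Y_k$ be the displacement of an independent $\alpha_{J_k}$-stable motion run for time $\tau_k$. Put $Y_0=S_0=0$ and $S_k=\tau_0+\dots+\tau_{k-1}$. A subscript $j$ on $\mathbf P$ or $\mathbf E$ means $J_0=j$. We omit it when a statement holds for every $j$.

Fix a bounded Borel set $B$ with $|B|>0$, a time $t$, measurable functions $0\le\varphi_i\le1_B$, and a rule $\chi(k,i,r)\in\{0,1\}$. A particle alive at time $t$, of generation $k$, type $i$, age $r$ and position $x$, is *marked* with probability $\chi(k,i,r)\varphi_i(x)$, independently of the others.

Consider a particle of generation $k$ and type $i$, born at $x$ at time $t-r$. Let $u_i^{(k)}(r,x)$ be the probability that it, or one of its descendants, is marked. Functions of time are set to 0 at negative arguments. With $G_i(z)=1-f_i(\mathbf 1-z)$ we have
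$$u_i^{(k)}(r,x)=H_i^{(k)}(r,x)+\mathbf E_i\,G_i\big(u^{(k+1)}(r-\tau_0,x+Y_1)\big), \tag{2.1}$$
where $H^{(k)}_i(r,\cdot)=\chi(k,i,r)\bar\Gamma_i(r)P_r^i\varphi_i$.

We write $u=u^{(0)}(t,\cdot)$. We write $u^{<h}$ for the same function when only generations $k<h$ can be marked. The norm of a vector is the largest norm of its components. Since the initial field is Poisson,
$$\mathbf P\{\text{no particle is marked}\}=\exp\Big(-\sum_j\lambda_j\|u_j\|_1\Big). \tag{2.2}$$
For $\chi\equiv1$ and $\varphi_i=1_B$ we put $I(t)=\|u\|_1\le|B|$.

The maps $G$ and $\Psi(z)=Mz-G(z)$ are nonnegative and nondecreasing. The map $G$ is subadditive, and $|G_i(z)-G_i(z')|\le\sum_jm_{ij}|z_j-z_j'|$. By monotonicity and convexity, $\partial_j\Psi_i(z)\le\Psi_i(2|z|\mathbf 1)/|z|$ for $|z|\le1/2$. Since $\psi(x)=\langle v,\Psi(x\mathbf 1)\rangle$, in the pure case
$$|\Psi(z)-\Psi(z')|\le C(|z|\vee|z'|)^\beta|z-z'|. \tag{2.3}$$
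In general (2.3) holds with any smaller exponent in place of $\beta$.

Let $Q_h$ be the largest probability, over the initial types, that generation $h$ is nonempty. Under (1.1) it is known that $Q_h^\beta L(Q_h)\sim1/(\beta h)$ [V1, GH]. Hence $Q_h\lesssim h^{-1/\beta}$.

**Lemma 1.** *Let $\ell_j^{(k)}(r,x)=\mathbf E_j\sum_{l\ge0}H^{(k+l)}_{J_l}(r-S_l,x+Y_l)$. Then $u^{(k)}\le\ell^{(k)}$, and*
$$u_j(x)=\ell_j^{(0)}(t,x)-\mathbf E_j\sum_{k\ge0}\Psi_{J_k}\big(u^{(k+1)}(t-S_{k+1},x+Y_{k+1})\big). \tag{2.4}$$
*If $\tilde u$ solves (2.1) with source $\tilde H$, then*
$$|u_j-\tilde u_j|(x)\le\mathbf E_j\sum_{k\ge0}\big|H^{(k)}_{J_k}-\tilde H^{(k)}_{J_k}\big|(t-S_k,x+Y_k). \tag{2.5}$$

*Proof.* Insert $G=M-\Psi$, or the Lipschitz bound for $G$, into (2.1) and iterate. The remainder after $n$ steps is at most $\mathbf P\{S_n\le t\}$, which tends to 0. ∎

In (2.5) we may take a function $\tilde u$ which does not depend on position. We may also take one which does not depend on time, provided that $\tilde u^{(k)}=0$ for large $k$. So (2.5) also compares $u$ with solutions of equations in which the motion, or the passage of time, is suppressed.

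In the pure case, (2.3) and (2.4) give
$$0\le\|\ell_j^{(0)}(t)\|_1-\|u_j\|_1\le C\,\mathbf E_j\sum_{k\ge1}\|\ell^{(k)}(t-S_k)\|_{1+\beta}^{1+\beta}. \tag{2.6}$$

The next lemma bounds the contribution of distant ancestors in terms of $I$ itself. Fix $R_B\ge1$ with $B\subset\{|x|\le R_B\}$, and put $\varepsilon_i(s)=\min\{1,sR^{-\alpha_i}\}$.

**Lemma 2.** *For $R\ge R_B$ and $1\le h\le\infty$,*
$$\int_{|x|>2R}u_j^{<h}\,dx\le C\,\mathbf E_j\sum_{k<h}\Big[\varepsilon_{J_k}(\tau_k)I(t-S_{k+1})+\chi(k,J_k,t-S_k)\,(\bar\Gamma_{J_k}\varepsilon_{J_k})(t-S_k)\Big].$$

*Proof.* Take a smooth $\zeta_1$ with values in $[0,1]$, equal to 0 on $\{|x|\le1\}$ and to 1 on $\{|x|\ge2\}$. Let $\zeta=\zeta_1(\cdot/R)$. The generator of $P^i$ applied to $\zeta$ is $O(R^{-\alpha_i})$, so $P_s^i\zeta\le\zeta+C\varepsilon_i(s)$.

Multiply (2.1) by $\zeta$ and integrate. We use $G(z)\le Mz$, the symmetry of $P^i_s$, and $\zeta=0$ on $B$. The numbers $z_i^{(k)}(r)=\int\zeta\,u_i^{(k)}(r,x)\,dx$ vanish for $k\ge h$, and for $k<h$ they satisfy
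$$z_i^{(k)}(r)\le C\chi(k,i,r)\bar\Gamma_i(r)\varepsilon_i(r)+\mathbf E_i\big[z_{J_1}^{(k+1)}(r-\tau_0)+C\varepsilon_i(\tau_0)I(r-\tau_0)\big].$$
Iteration gives the claim for finite $h$. The case $h=\infty$ follows by monotone convergence. ∎

**Lemma 3.** *(i) If $1\le h_0<\dots<h_n<h_{n+1}=\infty$, then*
$$u-u^{<h_0}\le\sum_{l=0}^n\min\{Q_{h_l},u^{<h_{l+1}}\}.$$

*(ii) Let $w\ge0$, and suppose that for $R\ge R_B$*
$$\int_{|x|>2R}w\,dx\le ZR^{-a}+\sum_lX_l\min\{1,s_lR^{-b_l}\}.$$
*Then, with $W_l=Qs_l^{d/b_l}$,*
$$\int\min\{Q,w\}\,dx\le C\Big(Q+Z^{\frac d{d+a}}Q^{\frac a{d+a}}+\sum_l\min\Big\{X_l,\;X_l^{\frac d{d+b_l}}W_l^{\frac{b_l}{d+b_l}}\Big\}\Big).$$

*Proof.* (i) A marked particle with generation in $[h_l,h_{l+1})$ can exist only if generation $h_l$ is nonempty.

(ii) The integral is at most $CQR^d+\int_{|x|>2R}w$. Bound the $l$th term by $X_l$ if $X_l\le W_l$. For every other $l$, solve $QR^d=X_ls_lR^{-b_l}$ for $R$, and also solve $QR^d=ZR^{-a}$. Choose the largest of these radii and $R_B$. ∎

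## 3. The Markov renewal process

We use repeatedly that the empirical type frequencies of $k$ consecutive steps of $(J_l)$ lie within a fixed distance of $v$, except with probability $Ce^{-ck}$. Let $T_i(k)=\sum_{l<k}\tau_l1\{J_l=i\}$.

### 3.1 Displacements and numbers of renewals

**Lemma 4.** *Let $R,r\ge1$.*

*(i) Conditionally on any sequence of types,*
$$\mathbf E\,\varepsilon_{J_k}(\tau_k)\lesssim R^{-a},\qquad \mathbf P\{|Y_k|>R\}\lesssim kR^{-a},\qquad \mathbf P\{S_k>r\}\lesssim kr^{-\gamma}.$$

*(ii) $\mathbf P\{S_k\le r\}\le Ce^{-ckr^{-\gamma}}$.*

*(iii) For $q>1$ and $F\ge0$,*
$$\|\mathbf EF(\cdot+Y_k)\|_q\le C(1+k)^{-\frac da(1-\frac1q)}(\|F\|_1+\|F\|_\infty).$$

*Proof.* By (1.2), $\mathbf E_i\min\{1,\tau_0/r\}\lesssim r^{-(\gamma_i\wedge1)}$. This gives the first and third bounds in (i). The second follows by applying $P_s^i\zeta\le\zeta+C\varepsilon_i(s)$ at each step.

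For $0<\xi\le1$ we have $1-\mathbf E_ie^{-\xi\tau_0}\ge c\xi^{\gamma_i\wedge1}$, and therefore
$$\mathbf Ee^{-\xi T_i(k)}\le C\exp(-ck\xi^{\gamma_i\wedge1}).$$
This implies (ii). Integration against $\xi^{b-1}e^{-\xi}d\xi$ gives $\mathbf E(1+T_i(k))^{-b}\le C(1+k)^{-b/(\gamma_i\wedge1)}$ for $b>0$.

Choose $i$ with $\alpha_i(\gamma_i\wedge1)=a$. Given the types and lifetimes, $Y_k$ has an independent summand with density $p^i_{T_i(k)}$. Young's inequality, followed by the last bound, gives (iii). ∎

Call $\nu$ *admissible* if $\gamma\le\nu\le1$ and $\nu<2\gamma$. Put
$$U_h(t,s)=\sum_{k<h}\mathbf P\{t-s\le S_k\le t\}.$$
The following estimate is a Markov-modulated form of the local large deviation bounds in [CD].

**Lemma 5.** *For admissible $\nu$, $1\le s\le t$ and $1\le h\le\infty$,*
$$U_h(t,s)\lesssim t^{-\gamma}s^\nu(h\wedge t^\gamma)^{2-\nu/\gamma}.$$

*Proof.* Lemma 4(ii) gives $U_h(t,t)\le C(h\wedge t^\gamma)$, which suffices for $s>t/2$. For $s\le t/2$ we claim that
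$$\mathbf P\{t-s\le S_k\le t\}\lesssim\min\{kt^{-\gamma},e^{-ckt^{-\gamma}}\}\,\min\{1,sk^{-1/\gamma}\}. \tag{3.1}$$

Split $S_k$ into its first and second halves, which are independent given the types. A lifetime $\tau$ with tail index $\gamma$ satisfies $|\mathbf Ee^{\mathrm i\xi\tau}|\le e^{-c|\xi|^\gamma}$ for small $\xi$. Esseen's inequality [P, Ch. III] states that
$$\sup_x\mathbf P\{x\le S\le x+s\}\le Cs\int_{|\xi|\le1/s}|\mathbf Ee^{\mathrm i\xi S}|\,d\xi.$$
So a half containing at least $ck$ such lifetimes falls in a given interval of length $s$ with probability at most $Csk^{-1/\gamma}$. The remaining type sequences have probability at most $Ce^{-ck}$.

On the event in (3.1), one half is at least $t/4$, and the first half is at most $t$. Apply Lemma 4(i), or Lemma 4(ii), to the half in question, and the concentration bound to the other half. This proves (3.1). Now use $\min\{1,x\}\le x^\nu$ and sum over $k$. ∎

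If $\gamma<1$, then (3.1) and Lemma 5 hold with constants also outside the pure case.

### 3.2 Limit theorems

In this subsection $\gamma<1$. With Euler's gamma function $\Gamma(\cdot)$, let
$$A=\Gamma(1-\gamma)\sum_{i:\gamma_i=\gamma}v_iA_i,\qquad \kappa(z)=\frac{z^{\gamma-1}}{A\,\Gamma(\gamma)}.$$
Then $\kappa$ is the potential density of the subordinator with Laplace exponent $A\xi^\gamma$. Part (ii) below is a version of the strong renewal theorem [E].

**Lemma 6.** *(i) The measures $t^{-\gamma}\sum_k\mathbf P\{J_k=i,\ S_k/t\in dz\}$ converge vaguely on $[0,\infty)$ to $v_i\kappa(z)dz$. The same holds with $S_{k+1}$ in place of $S_k$.*

*(ii) If $\gamma>1/2$, $s\to\infty$ and $s=o(t)$, then*
$$\sum_k\mathbf P\{J_k=i,\ t-s<S_k\le t\}\sim v_i\,s\,\kappa(t).$$
*In the pure case, if $t^\gamma R^{-a}\to0$, the part of this sum on which $|Y_k|>R$ is $o(st^{\gamma-1})$.*

*Proof.* By Lemma 4(ii), and by (3.1) for part (ii), the indices $k\notin[\delta t^\gamma,t^\gamma/\delta]$ contribute a fraction that vanishes as $\delta\to0$. So let $k\sim zt^\gamma$, and condition on a type sequence with frequencies close to $v$. Then $S_k/t$ converges in law to the above subordinator at time $z$. Summation over $k$ gives (i).

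For (ii), apply the local limit theorem of Gnedenko and Stone [S] to the sum of the lifetimes of one type with tail index $\gamma$. For windows of length $s\to\infty$, $s=o(t)$, it says that the probability of a window is $s/t$ times the limiting density plus $o(s/t)$, uniformly in the position. This holds whether or not the law is lattice. Convolution with the remaining, weakly convergent, part of $S_k/t$ gives the same statement for $S_k$. Now sum over $k$.

Finally, if $|Y_k|>R$, then one of the two halves has displacement above $R/2$. So on this event (3.1) holds with its first factor replaced by $kR^{-a}$. ∎

**Lemma 7.** *Assume the pure case.*

*(i) If $n=o(t^\gamma)$, then $\sum_{k<n}\mathbf P\{t/2<S_k\le t<S_{k+1}\}=o(nt^{-\gamma})$.*

*(ii) There is $b>0$ with the following property. Let $\pi_z$ be the density with Fourier transform $e^{-bz|\xi|^a}$. If $n\to\infty$ and $k/n\to z>0$, then the laws of $(J_k,n^{-1/a}Y_k)$ and of $(J_k,n^{-1/a}Y_{k+1})$ converge in total variation to $v\otimes\pi_z(y)dy$.*

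*Proof.* (i) The events in the sum are disjoint and imply $S_n>t$. Fix $\delta<1/2$ and distinguish three possibilities.

- All $\tau_l$, $l<n$, are at most $\delta t$. By Markov's inequality this has probability at most $C\delta^{1-\gamma}nt^{-\gamma}$ for large $t$.
- Some $\tau_l$ exceeds $\delta t$, and so does the sum of the others. This has probability $O((nt^{-\gamma})^2)$.
- For some $l$ the sum of the others is at most $\delta t$. Then $l<k$, so $(1-\delta)t<\tau_l\le t$. This has probability at most $(C\delta+o(1))nt^{-\gamma}$.

Let $\delta\to0$.

(ii) Given the types and lifetimes, $n^{-1/a}Y_k$ has characteristic function $\exp(-\sum_in^{-\alpha_i/a}T_i(k)|\xi|^{\alpha_i})$. The coefficients $n^{-\alpha_i/a}T_i(k)$ converge jointly in law, and are asymptotically independent of each other and of $J_k$. The limit is 0 if $\alpha_i(\gamma_i\wedge1)>a$. Otherwise it is a positive multiple of $z$ when $\gamma_i>1$, and a $\gamma_i$-stable subordinator at time $z$ when $\gamma_i<1$.

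The conditional law is continuous in total variation as a function of a nonzero coefficient vector. Averaging over the limiting vector gives $\pi_z$. The argument for $Y_{k+1}$ is the same. ∎

## 4. Extinction results

A type with $\gamma_i=\gamma$ has $e_i=0<e_i'$, so that
$$\theta<\frac\gamma{1+\beta}. \tag{4.1}$$
If $e_i>e_i'$ and $\gamma_i>1$, then $(1-\varrho_i)d/\alpha_i=\varrho_i(\gamma_i-1)$, and hence
$$\theta_i=\varrho_i(1-\gamma)+(1-\varrho_i)\gamma/\beta. \tag{4.2}$$
For such a type we define $s_i=s_i(t)$ by
$$t^{\gamma-1}s_i^{1-\gamma_i}=t^{-\gamma/\beta}s_i^{d/\alpha_i}. \tag{4.3}$$
Both sides of (4.3) then equal $t^{-\theta_i}$.

### 4.1 The rate of extinction

Let $s$ run through the numbers $t2^{-l}\ge1$, $l\ge0$. The *age class* $s$ is the interval $(s/2,s]$, the smallest class being extended down to 0. Given a rule $\chi$, let $\mathcal A$ be the set of pairs $(i,s)$ such that $\chi$ allows type $i$ with some age of class $s$. Given an integer $1\le h_0\le t^\gamma$, let $h$ run through the numbers $2^lh_0\le t^\gamma$, $l\ge0$.

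Fix an admissible $\nu_i$ for each type, and put
$$X_i(h,s)=t^{-\gamma}s^{\nu_i-\gamma_i}h^{2-\nu_i/\gamma},\qquad W_i(h,s)=h^{-1/\beta}s^{d/\alpha_i},$$
$$F_i(h,s)=\min\Big\{X_i,\;X_i^{\frac d{d+\alpha_i}}W_i^{\frac{\alpha_i}{d+\alpha_i}}\Big\}.$$
Also let
$$D_t=1+\sup_{r\le t}(1+r)^\theta I(r),\qquad \delta_i(t)=t^{\gamma_i}\sup_{r\le t}\int_{(t/4,r]}I(r-\tau)\,\Gamma_i(d\tau).$$
The functions $\delta_i$ are bounded.

**Lemma 8.** *We have $\|u^{<h_0}\|_1\lesssim h_0t^{-\gamma}$, and*
$$\|u-u^{<h_0}\|_1\lesssim h_0^{-1/\beta}+(D_tt^{-\theta})^{\frac d{d+a}}h_0^{-\frac{\sigma a}{d+a}}+\sum_h\Big[\sum_{(i,s)\in\mathcal A}F_i(h,s)+\sum_i\delta_i(t)^{\frac d{d+\alpha_i}}F_i(h,t)\Big].$$

*Proof.* The first claim follows from $\|u^{<h_0}\|_1\le|B|\max_j\mathbf P_j\{S_{h_0}>t\}$.

For the second, let $h'$ be the successor of $h$. Thus $h'=2h$, except that $h'=\infty$ for the largest $h$. In both cases $h'\wedge t^\gamma\le2h$. We apply Lemma 2 to $u^{<h'}$.

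Consider first the terms containing $I$ with $\tau_k\le t/4$. For $3t/4\le r\le t$, Lemma 5 with $\nu=\gamma$ and (4.1) give
$$\sum_{k<h'}\mathbf EI(r-S_k)\lesssim D_t\,ht^{-\gamma}\sum_ss^{\gamma-\theta}\lesssim D_t\,ht^{-\theta}.$$
Given $J_k$, the variable $\tau_k$ is independent of $S_k$. So by Lemma 4(i) these terms contribute $\lesssim D_tht^{-\theta}R^{-a}$.

The terms with $\tau_k>t/4$ and $J_k=i$ contribute at most
$$\delta_i(t)t^{-\gamma_i}\varepsilon_i(t)U_{h'}(t,t)\lesssim\delta_i(t)X_i(h,t)\varepsilon_i(t).$$

The terms containing $\chi$ contribute
$$\lesssim\sum_{(i,s)\in\mathcal A}s^{-\gamma_i}\varepsilon_i(s)U_{h'}(t,s)\lesssim\sum_{(i,s)\in\mathcal A}X_i(h,s)\varepsilon_i(s).$$

Now apply Lemma 3 with $Q_h\lesssim h^{-1/\beta}$ and $Z=D_tht^{-\theta}$. The term coming from $Z$ is $(D_tt^{-\theta})^{d/(d+a)}h^{-\sigma a/(d+a)}$. Since $\sigma>0$, its sum over $h$ is geometric. ∎

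Below, $\epsilon_\Lambda$ denotes quantities that do not depend on $t$ and tend to 0 as $\Lambda\to\infty$.

**Lemma 9.** *The $\nu_i$ can be chosen so that $\sum_{h,s}F_i(h,s)\lesssim t^{-\theta_i}+o(t^{-\theta})$. If $\theta_i=\theta$, then $\gamma_i<\gamma+\beta d/\alpha_i$. In the pure case, for such $i$, the following terms add up to at most $\epsilon_\Lambda t^{-\theta}$:*

*(A) those with $s<t/\Lambda$ or $h\ge\Lambda t^{\gamma_i-\theta}$, if $e_i<e_i'$;*

*(B) those with $s<t/\Lambda$, if $e_i>e_i'$ and $\gamma_i<1$;*

*(C) those with $s\notin[s_i/\Lambda,\Lambda s_i]$, if $e_i>e_i'$ and $\gamma_i>1$.*

*Proof.* First take $\nu_i=\gamma$. Since $\alpha_i>\beta d$, the function $F_i$ is the minimum of an increasing and a decreasing power of $h$. They cross where $X_i=W_i$, that is, at $h^{1+1/\beta}=t^\gamma s^{\gamma_i-\gamma+d/\alpha_i}$. Hence
$$\sum_hF_i(h,s)\lesssim\big(t^{-\gamma}s^{\gamma-\gamma_i+\beta d/\alpha_i}\big)^{1/(1+\beta)}. \tag{4.4}$$

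Suppose that $\gamma_i\ge\gamma+\beta d/\alpha_i$. The total is then $\lesssim t^{-\gamma/(1+\beta)}\log t$, which is $o(t^{-\theta})$ by (4.1). Moreover $\theta_i\ge\gamma/(1+\beta)$. If $\varrho_i\ge1/(1+\beta)$, this follows from $\theta_i\ge(e_i+\beta e_i')/(1+\beta)$. Otherwise it follows from (4.2).

From now on let $\gamma_i<\gamma+\beta d/\alpha_i$. In particular $\gamma_i<2$ and $\varrho_i\ge1/(1+\beta)$.

If $e_i\le e_i'$, the right side of (4.4) is $t^{-\theta_i}(s/t)^c$, and the crossing point is at most $t^{\gamma_i-\theta_i}$. This gives the bound and (A).

If $e_i>e_i'$ and $2\gamma\le\min\{1,\gamma_i\}$, then $\theta_i\ge\gamma$. Take $\nu_i$ close to $2\gamma$. Then $X_i\le t^{\gamma-\nu_i}$, and the total is $o(t^{-\theta})$.

If $e_i>e_i'$, $\gamma_i\le1$ and $\gamma_i<2\gamma$, take an admissible $\nu_i>\gamma_i$, or $\nu_i=1$ when $\gamma_i=1$. Then $\sum_hX_i\lesssim t^{-e_i}(s/t)^{\nu_i-\gamma_i}$. This gives the bound and (B).

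There remains the case $e_i>e_i'$, $\gamma_i>1$, $\gamma>1/2$. Take $\nu_i=1$. Since $1<\gamma_i<2$, the function $F_i$ is the minimum of a decreasing and an increasing power of $s$. They cross where $X_i=W_i$. The product $X_i^{\varrho_i}W_i^{1-\varrho_i}$ does not depend on $s$, so
$$\sum_sF_i(h,s)\lesssim t^{-\gamma\varrho_i}h^{b}=t^{-\theta_i}(h/t^\gamma)^{b},\qquad b=(2-1/\gamma)\varrho_i-(1-\varrho_i)/\beta .$$
If $b\le0$, then $\theta_i\ge\gamma\varrho_i>\theta$, and the total is $\lesssim t^{-\gamma\varrho_i}\log t$. If $b>0$, the sum is dominated by $h$ of order $t^\gamma$, where the crossing point is of order $s_i$. This gives the bound and (C). ∎

**Theorem 1.** *Assume (1.1), (1.2) and $d<a/\beta$, and let $\theta$ be given by (1.3). For every bounded Borel set $B$ with $|B|>0$,*
$$\mathbf P\{N_t(B)>0\}=t^{-\theta+o(1)}.$$
*In the pure case, $t^\theta\,\mathbf P\{N_t(B)>0\}$ stays bounded away from 0 and $\infty$ as $t\to\infty$.*

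*Proof.* By (2.2) it is enough to estimate $\|u_j\|_1$ for $\chi\equiv1$ and $\varphi_i=1_B$.

*Upper bound.* Take $h_0=\lceil t^{\gamma-\theta}\rceil$. The inequality $\theta\le\theta_0$ says that $\sigma(\gamma-\theta)\ge\theta$. Hence $h_0^{-1/\beta}\le h_0^{-\sigma}\le t^{-\theta}$, and Lemmas 8 and 9 give
$$t^\theta I(t)\lesssim1+D_t^{d/(d+a)}.$$
Since $D_t$ is finite and nondecreasing, $D_t\lesssim1+D_t^{d/(d+a)}$. Therefore $D_t\lesssim1$.

*Lower bound.* Removing marks decreases $u$, so we may apply (2.6) to any convenient marking. We first treat the pure case, with a small constant $\delta>0$.

Suppose that $\theta=\theta_i$ for a type with $e_i\le e_i'$ or $\gamma_i\le1$. Alternatively, suppose that $\theta=\theta_0$, and let $i$ be a type with $\gamma_i=\gamma$. In both situations $n=\delta t^{\gamma_i-\theta}\le\delta t^\gamma$. Mark the type-$i$ particles in $B$ of generation less than $n$ and age at least $t/2$.

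By Lemma 4(i), $\|\ell_j^{(0)}(t)\|_1\gtrsim nt^{-\gamma_i}=\delta t^{-\theta}$. The source is at most $Ct^{-\gamma_i}P_t^i1_B$. Put $R=\max\{t^{1/\alpha_i},n^{1/a}\}$. Minkowski's inequality and Lemma 4(iii) give
$$\|\ell^{(k)}(r)\|_{1+\beta}\lesssim nt^{-\gamma_i}R^{-\beta d/(1+\beta)}.$$
The right side of (2.6) has at most $n$ nonzero terms. So its ratio to the main term is $\lesssim n(nt^{-\gamma_i}R^{-d})^\beta$.

If $\theta=\theta_i$, this ratio is $\lesssim\delta^{1+\beta}$, because $\theta_i\ge(\gamma_i-\beta d/\alpha_i)/(1+\beta)$. If $\theta=\theta_0$, it is $\lesssim(n^{1+\sigma}t^{-\gamma})^\beta=\delta^{(1+\sigma)\beta}$. In both cases $\|u_j\|_1\gtrsim\delta t^{-\theta}$ for small $\delta$.

Suppose next that $\theta=\theta_i$ with $e_i>e_i'$ and $\gamma_i>1$. Then $\gamma<1$, since otherwise $\theta_i\ge e_i'\ge\sigma>\theta_0$. From (4.1) and (4.2) we get
$$(1-\gamma)(1+\beta)<\gamma. \tag{4.5}$$
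In particular $\gamma>1/2$. By (4.5) and $e_i>e_i'$, we have $s_i=t^c$ with $0<c<1$.

Mark, with probability $\delta$, each type-$i$ particle in $B$ with age in $(s_i,2s_i]$. By Lemma 6(ii) and (4.3), $\|\ell_j^{(0)}(t)\|_1\gtrsim\delta t^{-\theta}$. Also $\ell^{(k)}(r)=0$ for $r\le s_i$, and Lemma 5 with $\nu=1$ gives
$$\|\ell^{(k)}(r)\|_1\lesssim\delta t^{-\theta}(r/t)^{\gamma-1},\qquad \|\ell^{(k)}(r)\|_\infty\lesssim\delta t^{-\gamma/\beta}(r/t)^{\gamma-1}.$$
By Lemma 5 and (4.5), the right side of (2.6) is
$$\lesssim\delta^{1+\beta}t^{-\theta-\gamma}\sum_{s}(s/t)^{(\gamma-1)(1+\beta)}\,s\,t^{\gamma-1}\lesssim\delta^{1+\beta}t^{-\theta}.$$
Again $\|u_j\|_1\gtrsim\delta t^{-\theta}$ for small $\delta$.

Outside the pure case, take $\delta=t^{-\eta}$ and use (2.6) with exponent $1+\beta-\eta'$. By Hölder's inequality this changes the error bound by a factor $t^{O(\eta')}$. This is harmless if $\eta'$ is small compared with $\eta$. Finally let $\eta\to0$. ∎

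### 4.2 The conditional limit theorem

**Theorem 2.** *Assume (1.1), (1.2), $d<a/\beta$ and the pure case. Suppose that one of the following holds.*

*(a) $\theta<\theta_0$, and the types in $\mathcal L=\{i:\theta_i=\theta\}$ have the same indices $(\alpha_*,\gamma_*)$ and satisfy $e_i\ne e_i'$. In this case $\varrho$ denotes their common value $\varrho_i$.*

*(b) $\theta_0<\theta_i$ for every type $i$. In this case $\mathcal L=\{i:\gamma_i=\gamma\}$ and $\varrho=\varrho_0$.*

*Then there is $C_*\in(0,\infty)$ such that, for every bounded Borel set $B$ with $|B|>0$,*
$$\mathbf P\{N_t(B)>0\}\sim C_*\Big(\sum_j\lambda_j\Big)\Big(|B|\sum_{i\in\mathcal L}v_iA_i\Big)^{\varrho}\,t^{-\theta}.$$
*Given $N_t(B)>0$, the population in $B$ converges in law to a random number $Z$ of independent points, where*
$$\mathbf Ez^Z=1-(1-z)^\varrho .$$
*Each point is uniform in $B$ and, independently, has type $i\in\mathcal L$ with probability proportional to $v_iA_i$.*

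Put $\langle\varphi\rangle=\sum_{i\in\mathcal L}v_iA_i\|\varphi_i\|_1$. We shall prove that, for $\chi\equiv1$ and every $j$,
$$t^\theta\|u_j\|_1\to C_*\langle\varphi\rangle^\varrho. \tag{4.6}$$
By (2.2), this gives the first claim. It also shows that the conditional expectation of $\prod(1-\varphi)$, taken over the particles alive at time $t$, tends to $1-(\langle\varphi\rangle/\langle1_B\rangle)^\varrho$. This is the generating functional of the stated limit. By Theorem 1, any constant $C_*$ satisfying (4.6) is finite and positive.

We begin with a reduction under (a). Write $P_t,p_t$ for the $\alpha_*$-stable semigroup and density. Let $s_*=t$ in Cases A and B, and let $s_*=s_i$, $i\in\mathcal L$, in Case C. Put $R=s_*^{1/\alpha_*}$.

For $\Lambda\ge2$, let $u^\Lambda$ correspond to keeping only the marks on particles with type in $\mathcal L$ and age in $[s_*/\Lambda,\Lambda s_*]$. In Case A we require in addition that the generation is less than $\Lambda t^{\gamma_*-\theta}$. Let $H^\Lambda$ and $\ell^\Lambda$ be the corresponding source and mean.

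**Lemma 10.** *Under (a), $0\le\|u_j\|_1-\|u_j^\Lambda\|_1\le(\epsilon_\Lambda+o(1))t^{-\theta}$.*

*Proof.* The difference $u-u^\Lambda$ is at most the probability that a discarded mark exists.

For $i\in\mathcal L$ we have $\delta_i(t)\to0$. Indeed, $I(r)\to0$ by Theorem 1, and by (1.2) the $\Gamma_i$-measure of an interval of fixed length beyond $t/4$ is $o(t^{-\gamma_i})$, uniformly in its position.

Apply Lemma 8 to the marks discarded because of their type or age, with $h_0=\lceil t^{\gamma-\theta-\eta}\rceil$. Since $\theta<\theta_0$, for small $\eta>0$ both $h_0t^{-\gamma}$ and $h_0^{-\sigma}$ are $o(t^{-\theta})$. Lemma 9 bounds the other terms.

For the late generations in Case A, apply Lemmas 8 and 9(A) with $h_0=\lceil\Lambda t^{\gamma_*-\theta}\rceil$. This is allowed because $\gamma_*-\theta<\gamma$. Again $h_0^{-\sigma}=o(t^{-\theta})$. ∎

### 4.3 Old particles that fill their range – Case A

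Here $e_i<e_i'$ for $i\in\mathcal L$. Put $n=t^{\gamma_*-\theta}=o(t^\gamma)$. Then $n^{-1/\beta}R^d=t^{-\theta}$ and $n^{-\sigma}=o(t^{-\theta})$, so that $nR^{-a}\to0$. By Lemma 4(i), $S_k/t$ and $Y_k/R$ tend to 0 in probability, uniformly in $k\le\Lambda n$.

We suppress both the motion and the passage of time. For each $x$ define
$$H_i(x)=1\{i\in\mathcal L\}\bar\Gamma_i(t)P_t\varphi_i(x),\qquad V^{[0]}=0,\qquad V^{[k+1]}=H+G(V^{[k]}).$$
By (2.5),
$$\|u^\Lambda-V^{[\lceil\Lambda n\rceil]}\|_1\le\max_j\sum_{k<\Lambda n}\mathbf E_j\big\|H^\Lambda_{J_k}(t-S_k,\cdot+Y_k)-H_{J_k}\big\|_1=o(nt^{-\gamma_*})=o(t^{-\theta}).$$

The sequence $V^{[k]}$ increases to a solution $V$ of $V=H+G(V)$. Since $G$ is subadditive, $0\le V-V^{[k]}\le Q_k$. Also $|V^{[k]}|\le k|H|$. Hence $V\to0$ as $H\to0$; in particular the iteration stays in $[0,1]^K$ for large $t$.

Multiplying the equation by $v$ gives $\langle v,\Psi(V)\rangle=\langle v,H\rangle$. Hence $V-MV=H-\Psi(V)=O(|H|)$, and the components of $V$ differ by $O(|H|)$. By (2.3) and (1.1),
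$$V_j\sim(\langle v,H\rangle/c_0)^{1/(1+\beta)}\qquad\text{as }H\to0.$$
This is the balance behind Vatutin's discrete limit law for the process without motion [V2].

Now $t^{\gamma_*}R^d\langle v,H(Ry)\rangle\to\langle\varphi\rangle p_1(y)$, with the majorant $C(1+|y|)^{-d-\alpha_*}$. The power $1/(1+\beta)$ of this majorant is integrable, because $\alpha_*>\beta d$. Also $Q_{\lceil\Lambda n\rceil}\le C\Lambda^{-1/\beta}t^{-\theta}R^{-d}$. Let $t\to\infty$ and then $\Lambda\to\infty$. Dominated convergence and Lemma 10 give (4.6), with
$$C_*=c_0^{-1/(1+\beta)}\int p_1(y)^{1/(1+\beta)}\,dy.$$

### 4.4 Isolated old particles – Case B

Here $e_i>e_i'$ for $i\in\mathcal L$, $\gamma_*<1$ and $\theta=e_i$. For fixed $\Lambda$, Lemma 4(ii) gives
$$\|\ell^\Lambda(r)\|_1\lesssim t^{-\theta},\qquad\|\ell^\Lambda(r)\|_\infty\lesssim t^{-\theta-d/\alpha_*}.$$
So the right side of (2.6) is $\lesssim t^{\gamma-\theta-\beta(\theta+d/\alpha_*)}=t^{-\theta-\beta(e_i-e_i')}$, which is $o(t^{-\theta})$. By Lemma 6(i),
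$$t^\theta\|\ell_j^\Lambda(t)\|_1\to\langle\varphi\rangle\int_0^{1-1/\Lambda}\kappa(z)(1-z)^{-\gamma_*}dz.$$
Together with Lemma 10 this gives (4.6), with $\varrho=1$ and
$$C_*=\frac{\Gamma(1-\gamma_*)}{A\,\Gamma(1+\gamma-\gamma_*)}.$$

### 4.5 Particles of intermediate age – Case C

Here $e_i>e_i'$ for $i\in\mathcal L$, $1<\gamma_*<2$, and (4.5) holds. We have $R^d=t^{\gamma/\beta-\theta}$ and $\theta<\theta_0<\gamma\sigma$, so that $t^\gamma R^{-a}\to0$.

This time we suppress only the motion. For each $x$, let $V$ solve
$$V_i(r,x)=H_i^\Lambda(r,x)+\mathbf E_iG_i(V(r-\tau_0,x)).$$
For fixed $\Lambda$, a translation by $y$ changes $H^\Lambda(r)$ by at most $Cs_*^{-\gamma_*}\min\{1,|y|/R\}$ in $L^1$. So (2.5), Lemma 6(ii) and (4.3) give $\|u^\Lambda-V(t)\|_1=o(t^{-\theta})$.

Fix $y$ and put $w_t(z)=t^{\gamma/\beta}V(tz,Ry)$ for $0<z\le2$. This function vanishes for $tz<s_*/\Lambda$. By Lemma 5 with $\nu=1$,
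$$w_t(z)\le C_\Lambda(1+|y|)^{-d-\alpha_*}z^{\gamma-1}. \tag{4.7}$$

Write (2.4) for $V$ and multiply it by $t^{\gamma/\beta}$. By Lemma 6(ii), the linear term converges, locally uniformly in $z>0$, to $\mu\kappa(z)$, where
$$\mu=\mu_\Lambda(y)=\langle\varphi\rangle\int_{1/\Lambda}^\Lambda s^{-\gamma_*}p_s(y)\,ds.$$
In the nonlinear term, $w_t$ is evaluated at $z'=z-S_{k+1}/t$. By (4.7), (4.5) and Lemma 5, the part with $z'\le\eta$ is $O(\eta^{1-(1-\gamma)(1+\beta)})$, uniformly in $t$.

Let $\overline w(z)$ and $\underline w(z)$ be the upper and lower limits of the components of $w_t(z'')$, as $t\to\infty$ and $z''\to z$. Lemma 6(i), the monotonicity of $\Psi$, (1.1) and Fatou's lemma give
$$\overline w(z)\le\mu\kappa(z)-c_0\int_0^z\kappa(z-z')\,\underline w(z')^{1+\beta}dz'.$$
They also give the reverse inequality with $\overline w$ and $\underline w$ interchanged. Thus $\Delta=\overline w-\underline w$ satisfies $0\le\Delta(z)\le Cz^{\gamma-1}$ and
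$$\Delta(z)\le C\int_0^z(z-z')^{\gamma-1}z'^{(\gamma-1)\beta}\Delta(z')\,dz'.$$

By (4.5), each iteration of this inequality raises the power of $z$ by $\gamma-(1-\gamma)\beta>0$. It also contributes a beta integral, and these integrals tend to 0. Hence $\Delta=0$. So every component of $w_t$ converges to a solution $w^\mu$ of
$$w(z)=\mu\kappa(z)-c_0\int_0^z\kappa(z-z')w(z')^{1+\beta}dz'.$$
The same iteration shows that a nonnegative solution is unique. Being limits of monotone approximations, the solutions are nondecreasing in $\mu$. By (2.5) they are Lipschitz in $\mu$.

By (4.7) and dominated convergence, $t^\theta\|V_j(t)\|_1\to\int w^{\mu_\Lambda(y)}(1)\,dy$. As $\Lambda\to\infty$, scaling shows that
$$\mu_\Lambda(y)\uparrow c_1\langle\varphi\rangle|y|^{-d-\alpha_*(\gamma_*-1)}=c_1\langle\varphi\rangle|y|^{-d/\varrho}.$$
The constant $c_1$ is finite because $\gamma_*<2$. Lemma 10 and a change of variables give (4.6), with
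$$C_*=\int w^{c_1|y|^{-d/\varrho}}(1)\,dy.$$

### 4.6 Early spreading followed by long lives – Case D

Assume (b), and put $n=t^{\gamma-\theta}$ and $R=n^{1/a}$. Then $n^{1+\sigma}=t^\gamma$ and $n^{-1/\beta}R^d=t^{-\theta}$. For $i\in\mathcal L$, the inequality $\theta<\theta_i$ says that $t^{1/\alpha_i}=o(R)$.

By Lemmas 8 and 9 with $h_0=\lceil\Lambda n\rceil$, the generations from $\Lambda n$ on contribute at most $(\epsilon_\Lambda+o(1))t^{-\theta}$ to $\|u\|_1$. In the earlier generations, the particles of age less than $t/2$ contribute $o(nt^{-\gamma})=o(t^{-\theta})$, by Lemma 7(i). So do the older particles with type outside $\mathcal L$.

We now suppress the passage of time and keep the motion. Let $H_i=1\{i\in\mathcal L\}\bar\Gamma_i(t)P_t^i\varphi_i$, and define
$$V^{[0]}=0,\qquad V_i^{[k+1]}(x)=H_i(x)+\mathbf E_iG_i\big(V^{[k]}(x+Y_1)\big).$$
Since $S_{\lceil\Lambda n\rceil}/t\to0$ in probability, (2.5) gives
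$$\|u-V^{[\lceil\Lambda n\rceil]}\|_1\le(\epsilon_\Lambda+o(1))t^{-\theta}. \tag{4.8}$$

Put $w_t(z,y)=n^{1/\beta}V^{[\lceil nz\rceil]}(Ry)$ for $0\le z\le\Lambda$. All estimates below are uniform in $z$. Note that $\|V^{[k]}\|_\infty\lesssim nt^{-\gamma}\to0$ in this range.

Choose $q>1+\beta$ with $\frac da(1-\frac1q)<1$. Each $V^{[k]}$ is at most the solution of the linear recursion. So Lemma 4(iii) and $n^{1+\sigma}=t^\gamma$ show that $w_t$ is bounded in $L^1\cap L^q$. By (2.3), $\Phi_t=n^{1+1/\beta}\Psi(n^{-1/\beta}w_t)$ is bounded in $L^1$.

For $i\in\mathcal L$, the measure $n^{1+1/\beta}H_i(Ry)dy$ converges weakly to a point mass of size $A_i\|\varphi_i\|_1$ at the origin. Put $\mu=\langle\varphi\rangle$. By (2.4) and Lemma 7(ii), every component of $w_t(z)$ differs by $o(1)$ in $L^1$ from
$$\tilde w_t(z)=\mu\int_0^z\pi_r\,dr-\int_0^z\pi_{z-r}*\langle v,\Phi_t(r)\rangle\,dr.$$

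The norm $\|\pi_r\|_q$ is integrable at $r=0$, so $\tilde w_t$ is bounded in $L^q$. By interpolation, the difference is also $o(1)$ in $L^{1+\beta}$. Then (2.3) and (1.1) give $\langle v,\Phi_t\rangle-c_0(\tilde w_t^+)^{1+\beta}\to0$ in $L^1$. Thus, up to an error $o(1)$ in $L^1\cap L^{1+\beta}$, the function $\tilde w_t$ satisfies
$$w(z)=\mu\int_0^z\pi_r\,dr-c_0\int_0^z\pi_{z-r}*(w(r)^+)^{1+\beta}\,dr. \tag{4.9}$$

The map $w\mapsto(w^+)^{1+\beta}$ is Lipschitz from bounded subsets of $L^{1+\beta}$ to $L^1$. Also $\|\pi_r\|_{1+\beta}=Cr^{-\beta d/(a(1+\beta))}$ is integrable at 0. Gronwall's inequality for this weakly singular kernel shows that $\tilde w_t$ is Cauchy in $L^{1+\beta}$. It also shows that (4.9) has at most one solution that is locally bounded in $L^{1+\beta}$. Hence $w_t$ converges to this solution $w^\mu$, and by (4.9) it converges in $L^1$ as well.

The norm $\|w^\mu(z)\|_1$ is nondecreasing in $z$, because $V^{[k]}$ is nondecreasing in $k$. By (4.8),
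$$t^\theta\|u_j\|_1\to\lim_{z\to\infty}\|w^\mu(z)\|_1.$$
By uniqueness, $w^\mu(z,y)=b^{1/\beta}w^1(bz,b^{1/a}y)$, where $b^{1+\sigma}=\mu$. So the limit equals $C_*\mu^{\sigma/(1+\sigma)}$, with $C_*=\lim_{z\to\infty}\|w^1(z)\|_1$. This is (4.6), and the proof of Theorem 2 is complete. ∎

**Remark 1.** In the setting of Theorems 2–4 of [KL], type 1 is long-living, and the other types satisfy $\gamma_i>\gamma+\beta d/\alpha_i$. Then $a=\min\{\alpha_1\gamma,\alpha_2,\dots,\alpha_K\}$. With $d_*=a(1+1/\beta)-\alpha_1\gamma$, we obtain
$$\theta=\begin{cases}\dfrac{\gamma-\beta d/\alpha_1}{1+\beta},&d\le d_*,\\[3mm] \dfrac{\gamma(a-\beta d)}{a(1+\beta)-\beta d},&d_*\le d<a/\beta.\end{cases}$$
The second line occurs only if $a<\alpha_1\gamma$, which is the situation of Theorem 4 of [KL]. There the mechanism of extinction changes at $d_*$, from Case A to Case D. The bound $d_+<a/\beta$ obtained in that theorem marks no transition.

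**Remark 2.** When several mechanisms tie in (1.3), or when $e_i=e_i'$ for a minimizing type, Theorem 1 gives the exact order in the pure case. We have not identified the constant or the conditional law there. If some $\gamma_i$ equals 1, or if $L$ has no finite positive limit, we obtain only the exponent.
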